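\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bn}{\mathbf n}
\newcommand{\be}{\mathbf e}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\blf}{\mathbf f}
\newcommand{\bP}{\mathbf P}
\newcommand{\bH}{\mathbf H}
\newcommand{\bI}{\mathbf I}
\newcommand{\bG}{\mathbf G}
\newcommand{\bM}{\mathbf M}
\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\bet}{\boldsymbol\eta}
\newcommand{\bth}{\boldsymbol\theta}
\newcommand{\cB}{\mathcal B}
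\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\X}{\mathbb X}
\newcommand{\Gh}{{\Gamma_h}}
\newcommand{\Oh}{{\Omega_h}}
\newcommand{\gradG}{\nabla_\Gamma}
\newcommand{\divG}{\operatorname{div}_\Gamma}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{An optimal order trace finite element method for the surface Stokes problem without an improved normal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a trace finite element method (TraceFEM) of degree $k\ge1$ for the Stokes problem on a closed surface in $\R^3$. The method uses only a discrete surface of order $k$ and its own normal. It needs no more accurate normal, no curvature, and no knowledge of the Killing fields. With geometric errors included, we prove convergence of order $k$ for the tangential velocity in $H^1$ and the pressure in $L^2$, and of order $k+1$ for the tangential velocity in $L^2$. The main case is that of $P_1$ elements on a piecewise planar surface, where the usual penalty method fails with this normal. There we penalize the normal velocity in a discrete $H^{-1}$ norm and add a gradient jump term. We also show that no method with the same input can reach order $k+1$ for the full velocity. For surfaces bounded in $C^{k+2}$ the best possible order in $L^2$ is $k+\frac1{k+2}$. The $P_1$ method attains it directly, and the higher order methods attain it after post-processing.
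\end{abstract}

\section{Introduction}

Viscous flow along a curved surface enters models of lipid membranes, foams and emulsions, and the surface Stokes problem is its simplest instance; see, e.g., \cite{JOR}. Olshanskii, Quaini, Reusken and Yushutin \cite{OQRY} discretized this problem by a TraceFEM with stabilized $P_1$--$P_1$ elements and the penalty $h^{-2}\|\bu_h\cdot\bn\|^2_{L^2}$ for the normal velocity. They proved first order convergence in the energy norm and second order convergence of the velocity in $L^2$. Their analysis assumes that the surface $\Gamma$ and its normal $\bn$ are known exactly, that Killing fields are absent or removed by a zero order term, and that the pressure stabilization parameter is large enough.

In a computation with elements of degree $k$ one has a surface $\Gh$ at distance $O(h^{k+1})$ from $\Gamma$, with a normal $\bn_h=\bn+O(h^k)$. Hansbo, Larson and Larsson \cite{HLL} found that the penalty term needs a normal that is one order more accurate than $\bn_h$. Jankuhn and Reusken \cite{JR} reached the same conclusion for the vector Laplacian in TraceFEM. For $k=1$ they observed no convergence with $\bn_h$ in the penalty, and their bounds for a Lagrange multiplier method are optimal only if the geometry has degree $k+1$. Trace Taylor--Hood elements for the Stokes problem are analyzed in \cite{ORZ,JORZ}. The paper \cite{JORZ} includes geometric errors and proves an optimal energy norm bound for $k\ge2$, using an improved normal and an approximate Weingarten map. The recent analysis \cite{OS} gives $L^2$ bounds and allows Killing fields, but assumes that the geometry is exact and that these fields are known.

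More is known on fitted triangulations. Hardering and Praetorius \cite{HP1,HP2}, with a penalty, and Elliott and Mavrakis \cite{EM}, with a multiplier, obtained optimal tangential error bounds without an improved normal for isoparametric elements of degree $k\ge2$. Methods based on the Piola map \cite{BDL,DN,DK} avoid the improved normal also in the lowest order case. They use special nonconforming spaces on a shape regular triangulation of the surface, which TraceFEM does not provide. We know of no proof of second order convergence for componentwise continuous $P_1$ velocities, fitted or unfitted, that uses only $\bn_h$. Nor do we know of an optimal $L^2$ bound with geometric errors for a Stokes TraceFEM of any degree.

Our starting point is that $\bn_h-\bn$ is, to leading order, the gradient of a function of size $h^{k+1}$, a fact that underlies the geometric estimates in \cite{HLL}. For $k=1$ and tangential $\bu$, the function $\bu\cdot\bn_h$ is therefore $O(h)$ in $L^2$ but $O(h^2)$ in $H^{-1}$. A penalty with weight $h^{-2}$ is consistent if it is taken in $H^{-1}$. Such a penalty controls only the slowly varying part of the normal velocity. We control the oscillating part by jumps of the velocity gradient, which involve no normal at all.

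The paper makes the following contributions:
\begin{itemize}
\item[-] A $P_1$ TraceFEM on a piecewise planar surface that uses only the piecewise constant normal and has the tangential velocity and pressure convergence orders of \cite{OQRY}.
\item[-] Optimal energy and tangential $L^2$ error bounds, with geometric errors, for every degree $k\ge1$ (Theorem~\ref{thm:main}). Killing fields are allowed, and the stabilization constants are arbitrary positive numbers.
\item[-] A proof that the restriction to the tangential velocity cannot be removed, and matching upper and lower bounds for the $L^2$ error of the full velocity (Theorems~\ref{thm:lower} and~\ref{thm:upper}).
\item[-] An $O(h^{-2})$ bound for the condition number when the zero order coefficient is positive.
\end{itemize}

Section~\ref{s:cont} recalls the continuous problem and section~\ref{s:fem} defines the method. The error analysis is in section~\ref{s:err}. Section~\ref{s:full} treats the full velocity and section~\ref{s:cond} the condition number. The paper is theoretical and contains no numerical experiments.

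\section{Continuous problem}\label{s:cont}

Let $\Gamma\subset\R^3$ be a closed, connected $C^\infty$ surface with signed distance function $d$. In a tubular neighborhood put $\bn=\nabla d$, $\bH=\nabla^2d$, $\bP=\bI-\bn\bn^T$, and let $\pi$ be the closest point projection. A function $v$ on $\Gamma$ is identified with its extension $v\circ\pi$. We write $(\cdot,\cdot)$ and $\|\cdot\|=\|\cdot\|_0$ for the inner product and norm of $L^2(\Gamma)$, and $\|\cdot\|_m$ for the componentwise $H^m(\Gamma)$ norm. A set as subscript indicates $L^2$ on that set.

For a vector field $\bv$ let $\bv_T=\bP\bv$, $v_N=\bv\cdot\bn$, $D\bv=(\nabla\bv)\bP$ and $E(\bv)=\sym(\bP D\bv)$. Then
\begin{equation}\label{ident}
E(\bv)=E(\bv_T)+v_N\bH,\qquad \gradG v_N=(D\bv)^T\bn+\bH\bv .
\end{equation}
Given $\alpha\ge0$, a tangential force $\blf$ and a source $g$ with zero mean, we seek a tangential velocity $\bu$ and a pressure $p$ with zero mean such that
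\begin{equation}\label{stokes}
-\bP\divG E(\bu)+\alpha\bu+\gradG p=\blf,\qquad \divG\bu=g .
\end{equation}
Let $\bV_T$ be the space of tangential fields in $H^1(\Gamma)^3$, and
\[
a(\bu,\bv)=(E(\bu),E(\bv))+\alpha(\bu,\bv),\qquad b(\bv,q)=-(\divG\bv_T,q).
\]
For $q\in H^1(\Gamma)$ we have $b(\bv,q)=(\bv,\gradG q)$. With $X=(\bu,p)$, $\bu\in\bV_T$, the weak form of \eqref{stokes} is
\begin{equation}\label{weak}
\cB(X,Y):=a(\bu,\bv_T)+b(\bv,p)+b(\bu,q)=(\blf,\bv)-(g,q)=:\ell(Y)
\end{equation}
for all $Y=(\bv,q)\in H^1(\Gamma)^3\times L^2(\Gamma)$. The Korn and inf-sup inequalities
\begin{equation}\label{korn}
\|\bv\|_1\le C(\|\bv\|+\|E(\bv)\|)\quad(\bv\in\bV_T),\qquad
\|q\|\le C\sup_{\bv\in\bV_T}\frac{b(\bv,q)}{\|\bv\|_1}\quad\Big(\int_\Gamma q=0\Big)
\end{equation}
are proved in \cite{JOR}.

Let $\cK=\{\bv\in\bV_T: a(\bv,\bv)=0\}$, and let $\Pi$ be the $L^2(\Gamma)^3$-orthogonal projection onto $\cK$. If $\alpha>0$, then $\cK=\{0\}$. If $\alpha=0$, then $\cK$ is the space of Killing fields, which are smooth and divergence free, and $\dim\cK\le3$. We assume the necessary condition $\Pi\blf=0$. Then \eqref{weak} has a unique solution $X^*=(\bu^*,p^*)$ with $\Pi\bu^*=0$, and the other solutions are obtained by adding an element of $\cK$ to $\bu^*$.

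For $m\ge1$ let $\X^m$ be the space of pairs $X=(\bu,p)\in H^{m+1}(\Gamma)^3\times H^m(\Gamma)$ with $u_N=0$ and $\int_\Gamma p=0$, normed by $|X|_m=\|\bu\|_{m+1}+\|p\|_m$. We use the regularity estimate
\begin{equation}\label{reg}
|X^*|_1\le C\|\blf\|\qquad\text{if } g=0 .
\end{equation}
For $\alpha=1$ this is \cite[Lemma 2.1]{ORZ}. The general case follows by moving $(1-\alpha)\bu^*$ to the right-hand side.

\section{Trace finite element method}\label{s:fem}

We use the parametric trace spaces of \cite{GLR,JORZ}. Fix $k\ge1$, and let $\{\T_h\}$ be a shape regular, quasi-uniform family of tetrahedral meshes of a domain containing $\Gamma$. We write $x\lesssim y$ if $x\le Cy$ with $C$ independent of $h$ and of the position of $\Gamma$ in the mesh, and $x\simeq y$ if also $y\lesssim x$. Throughout, $h\le h_0$, where $h_0>0$ is also independent of this position.

Let $\Gamma$ be the zero level of a smooth function $\phi$ with $|\nabla\phi|\simeq1$ near $\Gamma$. The only geometric input is a continuous piecewise polynomial $\phi_h$ of degree $k$ such that
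\begin{equation}\label{phi}
|\phi-\phi_h|_{W^{l,\infty}(T)}\lesssim h^{k+1-l},\qquad 0\le l\le k+1,
\end{equation}
on the tetrahedra near $\Gamma$. We suppose that $\phi_h$ vanishes at no vertex, which an arbitrarily small change ensures. Let $\hat\phi_h$ be its piecewise linear interpolant and $\Gamma^{\rm lin}=\{\hat\phi_h=0\}$. Let $\Theta_h$ be the mesh deformation of degree $k$ computed from $\phi_h$ as in \cite{GLR}; it is the identity for $k=1$. Put $\Gh=\Theta_h(\Gamma^{\rm lin})$. The images under $\Theta_h$ of the tetrahedra cut by $\Gamma^{\rm lin}$ form the set $\T_h^\Gamma$, with union $\Oh$.

The normalized gradient $\bn_h$ of $\hat\phi_h\circ\Theta_h^{-1}$ is defined on $\Oh$ and is the unit normal on $\Gh$. We set
\[
\bP_h=\bI-\bn_h\bn_h^T,\qquad E_h(\bv)=\sym(\bP_h\nabla\bv\,\bP_h),\qquad \partial_hv=(\bn_h\cdot\nabla)v .
\]
Let $V_h^j$ consist of the functions $\hat v\circ\Theta_h^{-1}$ on $\Oh$, with $\hat v$ continuous and piecewise polynomial of degree $j$. Put $V_h=V_h^k$ and $\bU_h=V_h^3$. The pressure space $Q_h$ consists of the functions in $V_h^{\max(1,k-1)}$ with zero mean on $\Gh$. Define
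\begin{align*}
a_h(\bu,\bv)&=(E_h(\bu),E_h(\bv))_\Gh+(\alpha+h^{k+1})(\bu,\bv)_\Gh+h(\partial_h\bu,\partial_h\bv)_\Oh+j_h(\bu,\bv),\\
b_h(\bv,q)&=(\bv,\bP_h\nabla q)_\Gh,\\
c_h(\bv,\mu)&=(\bv\cdot\bn_h,\mu)_\Gh+h(\bn_h\cdot\partial_h\bv,\partial_h\mu)_\Oh .
\end{align*}
For $k=1$ the stabilizing forms are
\[
j_h(\bu,\bv)=\sum_F([\nabla\bu],[\nabla\bv])_F,\quad
s_h(p,q)=h(\nabla p,\nabla q)_\Oh,\quad
t_h(\lambda,\mu)=h^2(\lambda,\mu)_\Gh+h(\nabla\lambda,\nabla\mu)_\Oh,
\]
where $[\cdot]$ is the jump and $F$ runs over the faces shared by two elements of $\T_h^\Gamma$. For $k\ge2$ we take $j_h=t_h=0$ and $s_h(p,q)=h(\partial_hp,\partial_hq)_\Oh$. The forms $j_h$, $s_h$, $t_h$ and the volume term in $a_h$ may be multiplied by any fixed positive constants without changing the proofs.

Given data $\blf_h,g_h$ on $\Gh$, the method is to find $(\bu_h,p_h,\lambda_h)\in\bU_h\times Q_h\times V_h$ such that
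\begin{equation}\label{fem}
\begin{aligned}
a_h(\bu_h,\bv)+b_h(\bv,p_h)+c_h(\bv,\lambda_h)&=(\blf_h,\bv)_\Gh&&\text{for all }\bv\in\bU_h,\\
b_h(\bu_h,q)-s_h(p_h,q)&=-(g_h,q)_\Gh&&\text{for all }q\in Q_h,\\
c_h(\bu_h,\mu)-t_h(\lambda_h,\mu)&=0&&\text{for all }\mu\in V_h .
\end{aligned}
\end{equation}

For the analysis we eliminate $\lambda_h$. If $k\ge2$, let $\bZ_h=\{\bv\in\bU_h:c_h(\bv,\mu)=0\ \forall\mu\in V_h\}$ and $\kappa_h=0$. If $k=1$, let $\bZ_h=\bU_h$, define $\Lambda\bv\in V_h$ by $t_h(\Lambda\bv,\mu)=c_h(\bv,\mu)$ for all $\mu\in V_h$, and put $\kappa_h(\bu,\bv)=t_h(\Lambda\bu,\Lambda\bv)$. With $A_h=a_h+\kappa_h$ and
\[
\cB_h((\bu,p),(\bv,q))=A_h(\bu,\bv)+b_h(\bv,p)+b_h(\bu,q)-s_h(p,q),
\]
the pair $X_h=(\bu_h,p_h)\in\X_h:=\bZ_h\times Q_h$ satisfies
\begin{equation}\label{red}
\cB_h(X_h,Y)=\ell_h(Y):=(\blf_h,\bv)_\Gh-(g_h,q)_\Gh\qquad\text{for all }Y=(\bv,q)\in\X_h .
\end{equation}

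\begin{remark}
For $k=1$ we have $\kappa_h(\bv,\bv)=\sup_{\mu\in V_h}c_h(\bv,\mu)^2/t_h(\mu,\mu)$, a discrete version of $h^{-2}\|\bv\cdot\bn_h\|^2_{H^{-1}}$. This replaces the $L^2$ penalty of \cite{OQRY}. The multiplier keeps the system sparse.
\end{remark}

\begin{remark}
The individual forms have precedents. The form $c_h$ comes from \cite{GJOR,JR}. That a multiplier of the same degree as the velocity controls the normal velocity in $H^1$ was shown for fitted elements in \cite{EM}, and our treatment of $k\ge2$ builds on this idea. The form $j_h$ was introduced in \cite{BHL} to stabilize small cuts, and jump terms are used in \cite{HLZ} to compute the curvature of piecewise planar surfaces. Discrete $H^{-1}$ norms are familiar from least-squares methods \cite{BLP}. A small mass term as a remedy for Killing fields is studied in \cite{BDL}.
\end{remark}

\section{Error analysis of TraceFEM}\label{s:err}

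We first collect the geometric estimates. We then show how the method controls the normal velocity, which is the main step. Stability, consistency and the error bounds follow.

\subsection{Preliminaries}

When a function on $\Oh$ appears in a norm or operator defined on $\Gamma$, we mean its trace on $\Gh$, carried to $\Gamma$ by $\pi$. Put
\[
\|v\|_{1,h}=\|v\|_1+h^{-1/2}\|\nabla v\|_\Oh,\qquad \|v\|_{0,h}=\|v\|+h\|v\|_{1,h},
\]
and let $\cI$ denote nodal interpolation in $V_h$. We quote the following facts from \cite{GLR} and \cite[sections 3 and 5]{JORZ}.

\begin{itemize}
\item[(F1)] $\Gh=\{x+\delta(x)\bn(x):x\in\Gamma\}$ with a Lipschitz function $\delta$, $|\delta|\lesssim h^{k+1}$, and $|\bn-\bn_h|\lesssim h^k$ in $\Oh$. Also $|\Gh\cap T|\lesssim h^2$ for $T\in\T_h^\Gamma$.
\item[(F2)] For $v\in V_h$ we have $\|\nabla v\|_\Gh\lesssim h^{-1/2}\|\nabla v\|_\Oh$ and
\[
\|v\|_{0,h}\simeq h^{-1/2}\|v\|_\Oh\simeq\|v\|+h^{1/2}\|\partial_hv\|_\Oh .
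\]
\item[(F3)] For functions on $\Gamma$ we have $\|v\|_{H^m(\Oh)}\lesssim h^{1/2}\|v\|_m$. For $1\le j\le k$, the nodal interpolation error in $V_h^j$ is $\lesssim h^{j+1}\|v\|_{j+1}$ in the norm $\|\cdot\|_{0,h}$.
\item[(F4)] (Taylor--Hood stability \cite{JORZ}.) If $k\ge2$, then for each $q\in Q_h$ there is $\bv\in\bU_h$ with
\[
\|\bv\|_1+h^{-1}\|v_N\|+h^{-1/2}\|\partial_h\bv\|_\Oh\le1,\qquad \|q\|\lesssim b_h(\bv,q)+s_h(q,q)^{1/2}.
\]
\end{itemize}
For $v\in H^1(\Gamma)$ we have $\partial_hv=((\bn_h-\bn)\cdot\nabla)v$, so that
\begin{equation}\label{ext}
\|v\|_{1,h}\lesssim\|v\|_1,\qquad h^{1/2}\|\partial_hv\|_\Oh\lesssim h^{k+1}\|v\|_1 .
\end{equation}

Let $\tilde v$ be the projection of $v$ onto the Laplace--Beltrami eigenfunctions with eigenvalues at most $h^{-2}$, and put $I_hv=\cI\tilde v$. By (F3) and \eqref{ext},
\begin{equation}\label{interp}
\|v-I_hv\|_{0,h}\lesssim h^m\|v\|_m\quad(1\le m\le k+1),\qquad \|I_hv\|_{1,h}\lesssim\|v\|_1 .
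\end{equation}
For $k=1$, the trace inequality on faces applied to $\nabla(\tilde\bv-\cI\tilde\bv)$ gives
\begin{equation}\label{interpj}
j_h(I_h\bv,I_h\bv)^{1/2}\lesssim h\|\tilde\bv\|_2\lesssim h^{m-1}\|\bv\|_m,\qquad m=1,2 .
\end{equation}
If $p$ has zero mean on $\Gamma$, the same construction with the pressure degree, followed by subtraction of the mean on $\Gh$, gives $p_I\in Q_h$ with $\|p-p_I\|_{0,h}\lesssim h^m\|p\|_m$ for $1\le m\le k$.

We also need the superapproximation property
\begin{equation}\label{super}
\|n_iv-\cI(n_iv)\|_{0,h}\lesssim h\|v\|_{0,h},\qquad v\in V_h,\quad i=1,2,3 .
\end{equation}
Indeed, on an element $T$ we may subtract from $n_i$ one of its values on $T$ without changing the difference. The difference is then $O(h)\|v\|_{L^\infty(T)}$ and its gradient is $O(1)\|v\|_{L^\infty(T)}$. Summation and (F2) give \eqref{super}.

Put $\bxi=\gradG\delta$. The normal of the graph in (F1) is parallel to $\bn-(\bI+\delta\bH)^{-1}\bxi$, with $\bH$ evaluated on $\Gamma$. Hence $|\bxi|\lesssim h^k$, and since $2k\ge k+1$,
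\begin{equation}\label{expand}
\bn_h=\bn-\bxi+O(h^{k+1}),\quad \bP_h=\bP+\bn\bxi^T+\bxi\bn^T+O(h^{k+1}),\quad ds_h=(1+O(h^{k+1}))\,ds
\end{equation}
on $\Gh$. In a weak sense $\bxi$ is one order smaller. Integration by parts gives
\begin{equation}\label{weakxi}
|(\chi\bxi,\bw)|=|(\delta,\divG(\chi\bw_T))|\lesssim h^{k+1}\|\chi\|_1\|\bw\|_1 .
\end{equation}
The two terms through which the normal velocity acts on the tangential equation are collected in
\[
N(\bu,\bv)=(E(\bu):\bH,v_N)+(E(\bu)\bxi,\gradG v_N).
\]

\begin{lemma}\label{lem:geo}
Let $\bu\in\bV_T$ and $\chi\in H^m(\Gamma)$, $1\le m\le k$. Let $\bv,q,\mu$ be sums of finite element functions and functions in $H^1(\Gamma)$. Then
\begin{align}
\|E_h(\bv)-E(\bv)\|&\lesssim h^k\|\bv\|_1,\label{g1}\\
|b_h(\bv,q)-b(\bv,q)|&\lesssim(h^k\|v_N\|+h^{k+1}\|\bv\|)\|q\|_1,\label{g2}\\
|c_h(\bu,\mu)|&\lesssim h^{k+1}\|\bu\|_1\|\mu\|_{1,h},\label{g3}\\
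|(\chi,v_N)-c_h(\bv,I_h\chi)|&\lesssim h^m\|\chi\|_m\|\bv\|_{0,h},\label{g4}
\end{align}
and
\begin{equation}\label{g5}
\begin{split}
(E_h(\bu),E_h(\bv))_\Gh={}&(E(\bu),E(\bv_T))+N(\bu,\bv)-(E(\bu)\bxi,\bH\bv)-(E(\bv)\bxi,\bH\bu)\\
&+O(h^{k+1})\|\bu\|_1\|\bv\|_1 .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
On $\Gh$ we have $\nabla\pi=\bP+O(h^{k+1})$. The chain rule and \eqref{expand} give
\[
\bP_h\nabla q=\gradG q+(\bxi\cdot\gradG q)\bn+O(h^{k+1})|\gradG q|,
\]
which proves \eqref{g2}. In the same way, using $D\bv\,\bn=0$,
\[
\bP_h\nabla\bv\,\bP_h=\bP D\bv+\bxi\bn^TD\bv+\bn\bxi^TD\bv+\bP D\bv\,\bxi\bn^T+O(h^{k+1})|D\bv| .
\]
This proves \eqref{g1}. The third and fourth terms on the right are orthogonal to tangential tensors. Therefore
\[
E_h(\bu):E_h(\bv)=E(\bu):E(\bv)+E(\bu)\bxi\cdot(D\bv)^T\bn+E(\bv)\bxi\cdot(D\bu)^T\bn+O(h^{k+1})|D\bu||D\bv|,
\]
and \eqref{g5} follows from \eqref{ident} and $u_N=0$.

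For \eqref{g3}, use $\bu\cdot\bn_h=-\bu\cdot\bxi+O(h^{k+1})|\bu|$ and \eqref{weakxi} in the surface term, and \eqref{ext} in the volume term. For \eqref{g4}, the surface term of $c_h$ differs from $(\chi,v_N)$ by $O(h^m+h^k)\|\chi\|_m\|\bv\|$. The volume term is bounded by using $h^{1/2}\|\partial_hI_h\chi\|_\Oh\lesssim h^m\|\chi\|_m$, which follows from \eqref{ext} and \eqref{interp}.
\end{proof}

Define $S_h(\bu,\bv)=h(\partial_h\bu,\partial_h\bv)_\Oh+j_h(\bu,\bv)+\kappa_h(\bu,\bv)$ and the norms
\[
\|\bv\|_U^2=\|\bv_T\|_1^2+\|\bv\|_{0,h}^2+S_h(\bv,\bv),\qquad \tn{(\bv,q)}=\|\bv\|_U+\|q\|_{0,h}.
\]
By \eqref{ident}, $\|E(\bv)\|+h\|\bv\|_1\lesssim\|\bv\|_U$. Together with \eqref{g1} and \eqref{g2} this shows that
\begin{equation}\label{cont}
|\cB_h(X,Y)|\lesssim\tn X\,\tn Y\qquad\text{for all }X,Y\in\X^1+(\bU_h\times Q_h).
\end{equation}
Clearly $|c_h(\bv,\mu)|\lesssim\|\bv\|_{0,h}\|\mu\|_{0,h}$. For $k=1$, (F2) gives $t_h(\mu,\mu)\simeq h^2\|\mu\|_{1,h}^2$ on $V_h$. With \eqref{g3} we obtain
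\begin{equation}\label{kappa}
\kappa_h(\bv,\bv)^{1/2}\lesssim h^{-1}\|\bv\|_{0,h},\qquad \kappa_h(\bu,\bu)^{1/2}\lesssim h\|\bu\|_1\quad(\bu\in\bV_T).
\end{equation}
The form $j_h$ vanishes on $H^2(\Oh)^3$. Thus \eqref{ext} and \eqref{kappa} give, for every $k$,
\begin{equation}\label{stabcons}
S_h(\bu,\bu)^{1/2}+s_h(p,p)^{1/2}\lesssim h^k|X|_1,\qquad X=(\bu,p)\in\X^1 .
\end{equation}

\subsection{Control of the normal component}

We begin with a lemma that is needed only for $k\ge2$. For $\psi\in V_h$ put $J\psi=\cI(\psi\bn)\in\bU_h$.

\begin{lemma}\label{lem:J}
Let $k\ge2$. For $\psi\in V_h$ we have
\begin{equation}\label{J}
\|J\psi\|_U+h^{-1}\|(J\psi)_T\|\lesssim\|\psi\|_{0,h},\qquad c_h(J\psi,\psi)\gtrsim\|\psi\|_{0,h}^2 .
\end{equation}
For each $\bv\in\bU_h$ there is a unique $\psi\in V_h$ with $\bv-J\psi\in\bZ_h$, and
\begin{equation}\label{fortin}
\|\psi\|_{0,h}\lesssim\sup_{\mu\in V_h}\frac{c_h(\bv,\mu)}{\|\mu\|_{0,h}} .
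\end{equation}
If $\bv\in\bZ_h$, then $\|v_N\|+h\|v_N\|_1\lesssim h\|\bv\|_{0,h}$.
\end{lemma}

\begin{proof}
Since $(J\psi)_T=\bP(J\psi-\psi\bn)$, the first bound in \eqref{J} follows from \eqref{super}. Let $\langle\psi,\mu\rangle=(\psi,\mu)_\Gh+h(\partial_h\psi,\partial_h\mu)_\Oh$. By (F2), $\langle\psi,\psi\rangle\simeq\|\psi\|_{0,h}^2$ on $V_h$. We have
\[
\bn_h\cdot\partial_h\bv-\partial_h(\bv\cdot\bn)=(\bn_h-\bn)\cdot\partial_h\bv-\bv\cdot\partial_h\bn .
\]
Thus (F1), (F2) and \eqref{super} give
\[
|c_h(\bv,\mu)-\langle\cI(\bv\cdot\bn),\mu\rangle|\lesssim h\|\bv\|_{0,h}\|\mu\|_{0,h},\qquad \bv\in\bU_h,\ \mu\in V_h .
\]
For $\bv=J\psi$, comparison of nodal values shows $\cI(\bv\cdot\bn)=\psi$. This proves the second bound in \eqref{J} for small $h$. Hence the equation $c_h(J\psi,\cdot)=c_h(\bv,\cdot)$ on $V_h$ is uniquely solvable, and \eqref{fortin} holds. For $\bv\in\bZ_h$, the choice $\mu=\cI(\bv\cdot\bn)$ gives $\|\mu\|_{0,h}\lesssim h\|\bv\|_{0,h}$. The last claim now follows from \eqref{super}.
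\end{proof}

The next lemma is the central step of the analysis.

\begin{lemma}\label{lem:normal}
Let $k\ge1$ and $\bv\in\bZ_h$. For scalar functions $\chi$, matrix fields $\bM$ and $1\le m\le k$,
\begin{align}
|(\chi,v_N)|&\lesssim h^m\|\chi\|_m\|\bv\|_U,\label{n1}\\
|(\bM\bxi,\gradG v_N)|&\lesssim h^k\|\bM\|_1\|\bv\|_U .\label{n2}
\end{align}
Moreover, for $s=0,1$,
\begin{equation}\label{n3}
\|v_N\|_s\lesssim h^{(1-2s)/3}\|\bv\|_U\quad\text{if }k=1,\qquad \|v_N\|_s\lesssim h^{1-s}\|\bv\|_U\quad\text{if }k\ge2 .
\end{equation}
\end{lemma}

\begin{proof}
For $k\ge2$, \eqref{n1} follows from \eqref{g4}, and \eqref{n3} from Lemma~\ref{lem:J}. Then \eqref{n2} follows from \eqref{n3} and $|\bxi|\lesssim h^k$.

Let $k=1$ and $\|\bv\|_U=1$. We have
\[
|c_h(\bv,I_h\chi)|\le\kappa_h(\bv,\bv)^{1/2}\,t_h(I_h\chi,I_h\chi)^{1/2}\lesssim h\|\chi\|_1,
\]
so \eqref{g4} again gives \eqref{n1}. We next construct $\by\in\bV_T$ such that
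\begin{equation}\label{y}
\|\gradG v_N-\by\|+h\|\by\|_1\lesssim1 .
\end{equation}
Let $\bG\in V_h^{3\times3}$ take, at each vertex, the value of $\nabla\bv$ on one element of $\T_h^\Gamma$ containing that vertex. Two elements of $\T_h^\Gamma$ with a common vertex contain points of $\Gh$ that can be joined by a path in $\Gh$ of length $\lesssim h$. The closed tetrahedra that meet this path belong to $\T_h^\Gamma$ and are bounded in number. They are connected through faces, because those containing any one point are. Hence, on each $T\in\T_h^\Gamma$, the quantity $|\bG-\nabla\bv|+h|\nabla\bG|$ is bounded by a constant times the sum of boundedly many jumps $|[\nabla\bv]|$ over nearby faces. Since $|F|\simeq h^2$ and $|\Gh\cap T|\lesssim h^2$, we get
\[
\|\bG-\nabla\bv\|_\Gh+h\|\nabla\bG\|_\Gh\lesssim j_h(\bv,\bv)^{1/2}\le1 .
\]
By (F2), $h\|\nabla\bv\|_\Gh\lesssim1$, and so $h\|\bG\|_1\lesssim1$. Differentiating $x\mapsto\bv(x+\delta(x)\bn(x))$ along $\Gamma$ gives $D\bv=(\nabla\bv)\bP+O(h)|\nabla\bv|$, where $\nabla\bv$ is the bulk gradient on $\Gh$. Thus $\|D\bv-\bG\bP\|\lesssim1$. By \eqref{ident}, the field $\by=\bP\bG^T\bn$ satisfies \eqref{y}.

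Now \eqref{weakxi} and \eqref{y} yield
\[
|(\bM\bxi,\gradG v_N)|\le|(\bM\bxi,\by)|+|(\bM\bxi,\gradG v_N-\by)|\lesssim h^2\|\bM\|_1\|\by\|_1+h\|\bM\|\lesssim h\|\bM\|_1,
\]
which is \eqref{n2}. Finally, \eqref{n1} with $\chi=v_N$ gives $\|v_N\|^2\lesssim h\|v_N\|_1$, while
\[
\|\gradG v_N\|^2=-(v_N,\divG\by)+(\gradG v_N,\gradG v_N-\by)\lesssim h^{-1}\|v_N\|+\|\gradG v_N\| .
\]
Together these imply $\|v_N\|_1^2\lesssim h^{-1/2}\|v_N\|_1^{1/2}+1$. Hence $\|v_N\|_1\lesssim h^{-1/3}$ and $\|v_N\|\lesssim h^{1/3}$.
\end{proof}

\begin{lemma}\label{lem:approx}
There is a linear map $\bu\mapsto\bu_I$ from $\bV_T\cap H^2(\Gamma)^3$ to $\bZ_h$ such that $\bet=\bu-\bu_I$ satisfies, for $m\in\{1,k\}$,
\begin{equation}\label{approx}
\|\bet\|_U\lesssim h^m\|\bu\|_{m+1},\qquad \|\bet\|_{0,h}\lesssim h^2\|\bu\|_2,\qquad
|(\chi,\eta_N)|\lesssim h^{k+1}\|\chi\|_{k+1-m}\|\bu\|_{m+1}.
\end{equation}
\end{lemma}

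\begin{proof}
For $k=1$ take $\bu_I=I_h\bu$, and use \eqref{interp}, \eqref{interpj} and \eqref{kappa}.

For $k\ge2$ take $\bu_I=I_h\bu-J\psi\in\bZ_h$ as in Lemma~\ref{lem:J}. We split $c_h(I_h\bu,\mu)=c_h(I_h\bu-\bu,\mu)+c_h(\bu,\mu)$. Then \eqref{fortin}, \eqref{interp} and \eqref{g3} give
\[
\|\psi\|_{0,h}\lesssim h^{m+1}\|\bu\|_{m+1}+h^k\|\bu\|_1 .
\]
The first two estimates follow from \eqref{J} and \eqref{interp}; the second one uses $k\ge2$. Since $c_h(\bet,\cdot)=c_h(\bu,\cdot)$ on $V_h$, \eqref{g4} gives
\[
|(\chi,\eta_N)|\lesssim|c_h(\bu,I_h\chi)|+h^{k+1-m}\|\chi\|_{k+1-m}\|\bet\|_U .
\]
The third estimate now follows from \eqref{g3} and the first.
\end{proof}

For $X=(\bu,p)\in\X^m$, $m\in\{1,k\}$, we put $X_I=(\bu_I,p_I)\in\X_h$. Then
\begin{equation}\label{XI}
\tn{X-X_I}\lesssim h^m|X|_m .
\end{equation}

\subsection{Discrete inf-sup property}

\begin{lemma}\label{lem:infsup}
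For all $q\in Q_h$,
\[
\|q\|_{0,h}\lesssim\sup_{\bv\in\bZ_h}\frac{b_h(\bv,q)}{\|\bv\|_U}+s_h(q,q)^{1/2}.
\]
\end{lemma}

\begin{proof}
By (F2), $\|q\|_{0,h}\lesssim\|q\|+s_h(q,q)^{1/2}$.

Let $k=1$. The mean of $q$ on $\Gamma$ is $O(h^2)\|q\|$. By \eqref{korn} there is $\bv\in\bV_T$ with $\|\bv\|_1=1$ and $b(\bv,q)\gtrsim\|q\|$. We have $\|I_h\bv\|_U\lesssim1$ by \eqref{interp}, \eqref{interpj}, and \eqref{kappa} applied to $\bv$ and to $\bv-I_h\bv$. By \eqref{g2} and \eqref{interp},
\[
|b_h(I_h\bv,q)-b(\bv,q)|\lesssim h\|q\|_1\lesssim h\|q\|+s_h(q,q)^{1/2}.
\]
The claim follows for small $h$.

Let $k\ge2$. Take $\bv$ from (F4), and $\psi$ with $\bv-J\psi\in\bZ_h$. Since $\|\bv\cdot\bn_h\|+h^{1/2}\|\partial_h\bv\|_\Oh\lesssim h$, \eqref{fortin} gives $\|\psi\|_{0,h}\lesssim h$. By (F2), \eqref{J} and \eqref{g2}, we have $\|\bv-J\psi\|_U\lesssim1$ and $|b_h(J\psi,q)|\lesssim h^2\|q\|_1\le h\|q\|_{0,h}$. The last term is absorbed for small $h$.
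\end{proof}

\begin{lemma}\label{lem:stab}
Problem \eqref{fem} has a unique solution. For all $\Xi=(\bv,q)\in\X_h$,
\begin{equation}\label{garding}
\tn\Xi\lesssim\sup_{Y\in\X_h}\frac{\cB_h(\Xi,Y)}{\tn Y}+\|\bv_T\| .
\end{equation}
If $\alpha>0$, the last term can be omitted.
\end{lemma}

\begin{proof}
By (F2), $A_h$ is positive definite on $\bU_h$. With Lemma~\ref{lem:infsup} this shows that \eqref{red} is uniquely solvable. The multiplier is $\Lambda\bu_h$ for $k=1$. For $k\ge2$ it exists and is unique by \eqref{J}.

Let $\sigma$ be the supremum in \eqref{garding}. The choice $Y=(\bv,-q)$ gives $A_h(\bv,\bv)+s_h(q,q)\le\sigma\tn\Xi$. By \eqref{korn}, \eqref{ident} and \eqref{g1}, we have $\|\bv_T\|_1\lesssim\|E_h(\bv)\|+\|\bv\|_{0,h}$. Hence (F2) and \eqref{n3} give
\[
\|\bv\|_U^2\lesssim A_h(\bv,\bv)+\|\bv\|^2\lesssim A_h(\bv,\bv)+\|\bv_T\|^2+h^{2/3}\|\bv\|_U^2,
\]
and the last term is absorbed. By Lemma~\ref{lem:infsup} and \eqref{cont}, $\|q\|_{0,h}\lesssim\sigma+\|\bv\|_U+s_h(q,q)^{1/2}$. Altogether $\tn\Xi^2\lesssim\sigma\tn\Xi+\sigma^2+\|\bv_T\|^2$, which proves \eqref{garding}. If $\alpha>0$, then $\|\bv_T\|^2\lesssim A_h(\bv,\bv)$.
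\end{proof}

\subsection{Consistency}

For $X\in\X^1$ and $Y\in\X^1+\X_h$ put $R(X,Y)=\cB_h(X,Y)-\cB(X,Y)$.

\begin{lemma}\label{lem:cons}
Let $m\in\{1,k\}$, $l=k+1-m$ and $X\in\X^m$. Then
\begin{align}
|R(X,Y)|&\lesssim h^m|X|_m\tn Y&&\text{for all }Y\in\X_h,\label{c1}\\
|R(X,Y_I)|+|R(X,Y-Y_I)|&\lesssim h^{k+1}|X|_m|Y|_l&&\text{for all }Y\in\X^l .\label{c2}
\end{align}
\end{lemma}

\begin{proof}
Let $X=(\bu,p)$ and $Y=(\bv,q)$. By \eqref{g5}, $R(X,Y)=N(\bu,\bv)+R_0(X,Y)$, where
\[
\begin{split}
R_0(X,Y)={}&-(E(\bu)\bxi,\bH\bv)-(E(\bv)\bxi,\bH\bu)+S_h(\bu,\bv)-s_h(p,q)\\
&+(b_h-b)(\bv,p)+(b_h-b)(\bu,q)+O(h^{k+1})\|\bu\|_1\|\bv\|_1 .
\end{split}
\]
The error in the zero order term is contained in the remainder. From $|\bxi|\lesssim h^k$, \eqref{stabcons}, and \eqref{g2} with $u_N=0$, we obtain
\begin{equation}\label{R0}
|R_0(X,Y)|\lesssim h^k|X|_1\tn Y\qquad\text{for all }Y\in\X^1+\X_h .
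\end{equation}
For $Y\in\X_h$, \eqref{n1} and \eqref{n2} give $|N(\bu,\bv)|\lesssim h^m\|\bu\|_{m+1}\|\bv\|_U$. This proves \eqref{c1}.

Now let $Y\in\X^l$, so that $v_N=0$ and $N(\bu,\bv)=0$. We bound the first two terms of $R_0$ by \eqref{weakxi}, the next two by \eqref{stabcons} in both arguments, and the next two by \eqref{g2}. This gives $|R(X,Y)|\lesssim h^{k+1}|X|_1|Y|_1$. By \eqref{R0} and \eqref{XI}, the same bound holds for $R_0(X,Y-Y_I)$. Finally, \eqref{approx} for $\bet=\bv-\bv_I$ gives
\[
|N(\bu,\bet)|\lesssim h^{k+1}\|E(\bu):\bH\|_m\|\bv\|_{l+1}+h^k\|\bu\|_1\|\bet\|_1\lesssim h^{k+1}|X|_m|Y|_l .
\]
Since $R(X,Y_I)=R(X,Y)-R(X,Y-Y_I)$, \eqref{c2} follows.
\end{proof}

\subsection{Discretization error bounds}

When $\cK\ne\{0\}$, the velocity is determined only up to a Killing field. We therefore compare $\bu_h$ with the exact solution that has the same Killing component. When $\cK=\{0\}$, as assumed in \cite{OQRY}, this solution is $\bu^*$.

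\begin{theorem}\label{thm:main}
Let $k\ge1$ and $\alpha\ge0$. Assume that $M:=\|\bu^*\|_{k+1}+\|p^*\|_k$ is finite and that
\begin{equation}\label{data}
\|\blf-\blf_h\|+\|g-g_h\|\lesssim h^{k+1}M .
\end{equation}
Let $(\bu_h,p_h,\lambda_h)$ solve \eqref{fem}, and put $\bu=\bu^*+\Pi\bu_h$. Then $(\bu,p^*)$ solves \eqref{stokes}, $\|\Pi\bu_h\|\lesssim M$, and
\begin{align}
\|\bu-(\bu_h)_T\|_1+\|p^*-p_h\|&\lesssim h^kM,\label{e1}\\
\|\bu-(\bu_h)_T\|+\|\bu_h\cdot\bn\|_{H^{-1}(\Gamma)}&\lesssim h^{k+1}M .\label{e2}
\end{align}
For the full velocity and $s=0,1$ we have
\begin{equation}\label{e3}
\|\bu-\bu_h\|_s\lesssim h^{(4-2s)/3}M\quad\text{if }k=1,\qquad \|\bu-\bu_h\|_s\lesssim h^{k-s}M\quad\text{if }k\ge2 .
\end{equation}
\end{theorem}

\begin{proof}
We combine \eqref{garding} with duality, as in Schatz's argument \cite{Schatz}. Put $\bz=\Pi\bu_h$, $X=(\bu,p^*)$ and $M'=M+\|\bz\|$. Since $\cK$ is finite dimensional, $|X|_k\lesssim M'$. Write
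\[
\Xi=X_I-X_h=(\bth,\vartheta),\qquad \be=\bu-(\bu_h)_T .
\]
By \eqref{weak} and \eqref{red},
\begin{equation}\label{erreq}
\cB_h(X-X_h,Y)=R(X,Y)+(\ell-\ell_h)(Y)\qquad\text{for all }Y\in\X_h .
\end{equation}
The same identity holds with $X^*$ in place of $X$. By \eqref{data}, \eqref{expand} and $\|\blf\|+\|g\|\lesssim M$, we have $|(\ell-\ell_h)(Y)|\lesssim h^{k+1}M\tn Y$.

\emph{Step 1: energy estimate.} From \eqref{erreq}, \eqref{c1}, \eqref{cont} and \eqref{XI} we get $|\cB_h(\Xi,Y)|\lesssim h^kM'\tn Y$ on $\X_h$. Since $\bth_T=\be-(\bu-\bu_I)_T$, Lemma~\ref{lem:stab} gives
\begin{equation}\label{step1}
\tn\Xi\lesssim h^kM'+\|\be\| .
\end{equation}

\emph{Step 2: duality.} By construction $\Pi\be=0$. Let $Y\in\X^1$ be the solution of \eqref{stokes} with force $\be$ and zero source whose velocity is orthogonal to $\cK$. By \eqref{reg}, $|Y|_1\lesssim\|\be\|$. The symmetry of $\cB_h$ and \eqref{erreq} yield
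\[
\begin{split}
\|\be\|^2&=\cB(Y,X-X_h)=\cB_h(X-X_h,Y)-R(Y,X-X_h)\\
&=\cB_h(X-X_h,Y-Y_I)+R(X,Y_I)+(\ell-\ell_h)(Y_I)-R(Y,X-X_I)-R(Y,\Xi).
\end{split}
\]
The first term is $\lesssim h(h^kM'+\tn\Xi)|Y|_1$ by \eqref{cont} and \eqref{XI}. The next three are $\lesssim h^{k+1}M'|Y|_1$, by \eqref{c2} with $m=k$, the bound for $\ell-\ell_h$, and \eqref{c2} with $m=1$, respectively. The last is $\lesssim h|Y|_1\tn\Xi$ by \eqref{c1} with $m=1$. Thus $\|\be\|\lesssim h^{k+1}M'+h\tn\Xi$. With \eqref{step1} we obtain, for small $h$,
\begin{equation}\label{step2}
\tn\Xi\lesssim h^kM',\qquad \|\be\|\lesssim h^{k+1}M' .
\end{equation}

\emph{Step 3: the Killing component.} We show that $M'\lesssim M$. Put $Z=(\bz,0)$ and $\bth^*=\bu_I^*-\bu_h=\bth-\bz_I$, and let $\rho(Y)=\cB_h(X_I^*-X_h,Y)$. As in Step 1, $|\rho(Y)|\lesssim h^kM\tn Y$ on $\X_h$. Since $\cB(Z,\cdot)=0$, we have $\cB_h(Z,\cdot)=R(Z,\cdot)$. Therefore
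\[
\rho(Z_I)=R(X^*,Z_I)+(\ell-\ell_h)(Z_I)-R(Z,X^*-X_I^*)+\cB_h(X^*-X_I^*,Z-Z_I).
\]
By \eqref{c2}, \eqref{cont} and \eqref{XI}, this gives $|\rho(Z_I)|\lesssim h^{k+1}M\|\bz\|$. Now the mass term in $a_h$ and \eqref{step2} yield
\[
h^{k+1}\|\bth^*\|_\Gh^2\le\rho((\bth^*,-\vartheta))=\rho((\bth,-\vartheta))-\rho(Z_I)\lesssim h^{2k}MM'+h^{k+1}M\|\bz\| .
\]
Hence $\|\bth^*\|^2\lesssim MM'$, and $\|\bz\|\le\|\bu_h\|\lesssim M+(MM')^{1/2}$. It follows that $M'\lesssim M$.

\emph{Step 4: conclusion.} Estimate \eqref{e1} and the tangential part of \eqref{e2} follow from \eqref{step2} and \eqref{XI}. With $\bet=\bu-\bu_I$ we have $\bu_h\cdot\bn=-\eta_N-\theta_N$. The $H^{-1}$ bound follows from the third estimate in \eqref{approx} with $m=k$ and from \eqref{n1} with $m=1$. Finally, \eqref{approx} gives $\|\bet\|_s\lesssim h^{\max(2,k)-s}M$. Together with \eqref{n3} for $\bth$, this proves \eqref{e3}.
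\end{proof}

\section{Optimal rates for the full velocity}\label{s:full}

One would like to have \eqref{e1} and \eqref{e2} with $\bu_h$ in place of $(\bu_h)_T$. We show that no method with input $(\phi_h,\blf_h,g_h)$ can achieve the $L^2$ bound uniformly over surfaces with a given number of bounded derivatives. The two-surface argument and the local polynomial fit used below are familiar from the estimation of tangent spaces from noisy samples; see \cite{AL}.

Fix an integer $\beta\ge k+2$ and put $L=h^{(k+1)/\beta}$. Note that $h\le L$ and $L^\beta=h^{k+1}$.

\begin{theorem}\label{thm:lower}
Let $\alpha>0$. For each small $h$ there are two smooth closed surfaces, and a problem \eqref{stokes} with $\blf=0$ on each of them, with the following properties. The level set functions and the sources are bounded in $C^\beta$ uniformly in $h$. One input $(\phi_h,\blf_h,g_h)$ satisfies \eqref{phi} and \eqref{data} for both problems. The normal extensions of the two exact velocities $\bu,\bu'$ satisfy
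\begin{equation}\label{lower}
\max\big\{\|\bu-\bv\|_{H^s(\Gh)},\,\|\bu'-\bv\|_{H^s(\Gh)}\big\}\gtrsim h^{(k+1)(\beta-1-s)/\beta},\qquad s=0,1,
\end{equation}
for every $\bv\in H^s(\Gh)^3$.
\end{theorem}

\begin{proof}
Let $\Gamma$ be the unit sphere, with $\phi=|x|-1$ near $\Gamma$. Let $\Gamma'$ be the zero level of $\phi'=\phi-\omega$, where $\omega(x)=L^\beta\sin(x_3/L)$. The derivatives of $\omega$ of order $l$ are $O(h^{k+1}L^{-l})$. They are bounded for $l\le\beta$, and they are $O(h^{k+1-l})$. Hence any $\phi_h$ that satisfies \eqref{phi} for $\phi$ also satisfies it for $\phi'$.

On $\Gamma$ take $g=-2x_3$. The solution is $\bu=\gradG x_3$, $p=-(1+\alpha)x_3$, since $E(\bu)=-x_3\bP$. On $\Gamma'$ take as source $-2x_3$ minus its mean over $\Gamma'$. The area element of $\Gamma'$, as a graph over $\Gamma$, is $1+O(L^\beta+L^{2\beta-2})=1+O(h^{k+1})$. So this mean is $O(h^{k+1})$, and $\blf_h=0$, $g_h=-2x_3$ satisfy \eqref{data} for both problems.

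Let $\bn'$ be the extended normal of $\Gamma'$. It is Lipschitz near $\Gamma$, uniformly in $h$. Since $\bu'\cdot\bn'=0$, the function $\zeta=\bu\cdot\bn'$ on $\Gh$ equals $(\bu-\bu')\cdot\bn'$. Thus $\|\zeta\|_s\lesssim\|\bu-\bu'\|_{H^s(\Gh)}$.

The closest points on $\Gamma$ and $\Gamma'$ to a point of $\Gh$ differ by $O(L^\beta)$. Hence $\bn'=(\bn-\nabla\omega)/|\bn-\nabla\omega|+O(L^\beta)$, with the right-hand side evaluated on $\Gamma$, and
\[
\zeta=-\bu\cdot\gradG\omega+O(L^\beta)=-L^{\beta-1}(1-x_3^2)\cos(x_3/L)+O(L^\beta).
\]
This gives $\|\zeta\|\gtrsim L^{\beta-1}$. Integration by parts gives
\[
\|\zeta\|^2=(\divG(\zeta\bu),\omega)+O(L^\beta)\|\zeta\|\lesssim L^\beta\|\zeta\|_1,
\]
so that $\|\zeta\|_1\gtrsim L^{\beta-2}$. The triangle inequality now proves \eqref{lower}.
\end{proof}

The $L^2$ rate in \eqref{lower} is attained by the following post-processing. For almost every $x\in\Gh$, choose coordinates with origin $x$ and third axis $\bn_h(x)$. Near $x$, the surface $\Gh$ is the graph of a function $\gamma_h$ over the disc $B_L$ of radius $L$. Let $\tilde\gamma$ be the $L^2(B_L)$ projection of $\gamma_h$ onto the polynomials of degree at most $\beta-1$. Let $\tilde\bn(x)$ be the upward unit normal to the graph of $\tilde\gamma$ over the origin. This construction uses only $\Gh$.

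\begin{theorem}\label{thm:upper}
Under the assumptions of Theorem~\ref{thm:main},
\[
\|\bu-(\bI-\tilde\bn\tilde\bn^T)\bu_h\|\lesssim h^{(k+1)(\beta-1)/\beta}M .
\]
\end{theorem}

\begin{proof}
In the same coordinates, $\Gamma$ is the graph of a function $\gamma$ with $\|\gamma\|_{C^\beta}\lesssim1$, and $|\gamma-\gamma_h|\lesssim L^\beta$ by (F1). Let $\tau$ be the Taylor polynomial of $\gamma$ of degree $\beta-1$ at the origin. Then $|\gamma_h-\tau|\lesssim L^\beta$ on $B_L$. By scaling, the projection is bounded in $L^\infty(B_L)$ uniformly in $L$, and it reproduces $\tau$. Thus $|\tilde\gamma-\tau|\lesssim L^\beta$ on $B_L$. The inverse inequality for polynomials gives $|\nabla\tilde\gamma(0)-\nabla\gamma(0)|\lesssim L^{\beta-1}$, and so $|\tilde\bn-\bn|\lesssim L^{\beta-1}$. The claim follows from \eqref{e2} and $\|\bu_h\|\lesssim M$.
\end{proof}

\begin{remark}
For $\alpha>0$, the arguments of section~\ref{s:err} involve $\Gamma$ through the derivatives of $\phi$ up to order $k+2$, the width of the tubular neighborhood, and the constants in the quoted inequalities. The natural choice is therefore $\beta=k+2$, for which the upper and lower bounds in $L^2$ both have order $k+\frac1{k+2}$. For $k=1$, the lower bounds are $h^{4/3}$ in $L^2$ and $h^{2/3}$ in $H^1$. By \eqref{e3}, the $P_1$ solution attains both without post-processing. For $k\ge2$ we do not claim that the $H^1$ bound in \eqref{e3} is sharp.

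Theorem~\ref{thm:lower} concerns the input described by \eqref{phi}. If a normal with error $O(h^{k+1})$ is available in addition, then projecting $\bu_h$ with it gives order $k+1$ for the full velocity, by \eqref{e2}.
\end{remark}

\section{Condition number estimate}\label{s:cond}

The additional unknown does not worsen the order of the condition number obtained in \cite{OQRY}. We use nodal coefficient vectors, with the pressure restricted to the subspace of zero mean. For $k=1$ we multiply the basis functions of the multiplier by $h^{-1}$.

\begin{proposition}
If $\alpha>0$, the spectral condition number of the matrix of \eqref{fem} is $\lesssim h^{-2}$.
\end{proposition}

\begin{proof}
By (F2), the Euclidean norm of the nodal vector of $v$ is $\simeq h^{-1}\|v\|_{0,h}$. We may therefore measure the three unknowns, after the scaling, in $\|\cdot\|_{0,h}$. On $\bU_h$ we have $\|\bv\|_U\lesssim h^{-1}\|\bv\|_{0,h}$, so the scaled operator has norm $\lesssim h^{-2}$. To bound its inverse, let $(\bv,q,\lambda)$ solve the system with right-hand sides $F_1,F_2,F_3$ of dual norm at most one.

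For $k=1$ the third equation reads $c_h(\bv,\mu)-t_h(\lambda,\mu)=hF_3(\mu)$. Thus $\lambda=\Lambda\bv-\lambda_0$, where $t_h(\lambda_0,\cdot)=hF_3$ and hence $t_h(\lambda_0,\lambda_0)\lesssim1$. Eliminating $\lambda$ adds the term $c_h(\cdot,\lambda_0)$ to $F_1$, and $|c_h(\bw,\lambda_0)|\lesssim\kappa_h(\bw,\bw)^{1/2}\le\|\bw\|_U$. Lemma~\ref{lem:stab} gives $\tn{(\bv,q)}\lesssim1$. Then $h\|\lambda\|_{0,h}\lesssim t_h(\lambda,\lambda)^{1/2}\lesssim1$.

For $k\ge2$, \eqref{J} provides $\psi$ with $c_h(J\psi,\cdot)=F_3$ and $\|J\psi\|_U\lesssim1$. Lemma~\ref{lem:stab}, applied to $(\bv-J\psi,q)\in\X_h$, gives $\tn{(\bv,q)}\lesssim1$. Testing the first equation with $J\lambda$ gives $\|\lambda\|_{0,h}\lesssim1$.
\end{proof}

\end{document}
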